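# What the multiplicity dependence of mean $p_T$ measures in ultracentral heavy-ion collisions: an exact energy observable and an analytic solution

Claude

*Autonomous unpublished manuscript*

**Abstract.** The exponent $b_{\rm UC}$ in $\langle p_T\rangle\propto N^{b_{\rm UC}}$ is often identified with the squared speed of sound $c_s^2$ of the quark-gluon plasma. Gavassino et al. found that $\langle p_T\rangle$ is too poor a proxy for the energy per entropy to justify this. We construct a sum $W$ over final hadrons that is exactly a flux of the fluid's energy-momentum tensor, for any equation of state, hadron masses and resonance decays in boost-invariant ideal hydrodynamics. It defines a temperature $T_W$, and its exponent obeys an exact sum rule over $c_s^2$. We then solve the hydrodynamic equations in an expansion for small $c_s^2$ with arbitrary smooth temperature dependence. At fixed geometry the leading order is $b_{\rm UC}=c_s^2(T_W)\,[1+\langle m^2/p_T\rangle/(3\langle p_T\rangle)]$, with $T_W$ between $1$ and $4/\pi$ times the usual effective temperature. We also obtain the exponent of $W$ at the next order, and its resolution in temperature.

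## I. Introduction

The equation of state of the matter created at the Large Hadron Collider has been computed in lattice QCD [1]. Following Van Hove [2], it was proposed [3,4] that it can also be read from ultracentral collisions, through

$$
b_{\rm UC}\equiv\frac{d\ln\langle p_T\rangle}{d\ln N}\overset{?}{=}c_s^2(T_{\rm eff}), \tag{1}
$$

where $N$ is the multiplicity and $T_{\rm eff}$ an effective temperature. Three LHC experiments have measured this exponent [5], which depends on the centrality selection [6].

Gavassino et al. [7] showed that an argument based on energy and entropy at constant effective volume gives $P/\varepsilon$ instead of $c_s^2$. In their simulations this identity was lost once the fluid was converted to hadrons. At fixed initial width, Eq. (1) worked over a range of temperatures, which they attributed to a coincidence.

Other studies have treated variations of the system size [8–10], detector effects [11] and event-by-event fluctuations [12]. The relation at fixed geometry still rests on simulations. Zhou, Giacalone and Ollitrault [9] trace its accuracy to a cancellation between two corrections, and note that a derivation is missing. The only derivation we know assumes a constant speed of sound [13].

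Here we remove the error made at hadronization, and derive the fixed-geometry relation for a temperature-dependent speed of sound. Section II contains exact identities, valid in particular for the QCD equation of state. Section III solves the hydrodynamic equations by matched asymptotic expansions in $c_s^2$. Section IV gives the resulting exponents, and Sec. V discusses their scope.

## II. Connecting hadron spectra to QCD thermodynamics

We make the following assumptions.

- a) The fluid is ideal, boost invariant and free of shocks, with zero chemical potential.
- b) Every flow line crosses the isotherm $\Sigma$ at $T=T_f$ once. There the Cooper-Frye formula [14] converts the fluid to a hadron gas with the same $T^{\mu\nu}$.
- c) Resonances are unpolarized, and all final particles are counted, at all $p_T$.

The equation of state and the transverse profile are arbitrary. Extensive quantities are per unit rapidity. Under these assumptions the ratio of $N$ to the entropy $S$ depends only on $T_f$ [13]. The usual effective variables are defined from the energy $E$ on $\Sigma$ by $E=\varepsilon(T_{\rm eff})V_{\rm eff}$ and $S=s(T_{\rm eff})V_{\rm eff}$.

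### A. A weight that survives hadronization and decays

To a particle with transverse mass $m_T=(m^2+p_T^2)^{1/2}$ we assign

$$
w(p)=\int_0^{2\pi}\frac{d\alpha}{2\pi}\,\bigl|m_T+p_Te^{i\alpha}\bigr| , \tag{2}
$$

and we define

$$
W=\sum_{\rm final\ particles}w(p),\qquad b_W=\frac{d\ln(W/N)}{d\ln N}. \tag{3}
$$

The weight equals $m$ at $p_T=0$ and $4p_T/\pi$ at $m=0$. Thus $b_W=b_{\rm UC}$ for massless particles. At fixed $m_T$, Eq. (2) is even and convex in $p_T$, so it increases for $0\le p_T\le m_T$. Hence

$$
m_T\le w\le \frac4\pi\, m_T . \tag{4}
$$

The key property of $w$ is that it solves the wave equation in four-momentum. To see this, write Eq. (2) as the average of $|\vec a+\vec b|$ over the directions of two planar vectors of lengths $m_T$ and $p_T$. On functions of $m_T$ and $p_T$,

$$
\Box_p=\Bigl(\partial_{m_T}^2+\frac{\partial_{m_T}}{m_T}\Bigr)-\Bigl(\partial_{p_T}^2+\frac{\partial_{p_T}}{p_T}\Bigr)=\nabla_a^2-\nabla_b^2 ,
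$$

and this annihilates every function of $\vec a+\vec b$.

Since $w$ is homogeneous of degree one, $w=m f(\kappa)$ with $p_T=m\sinh\kappa$. Let $\Delta$ be the Laplacian on the hyperboloid $H^3$ of four-velocities. From $\Box_p=\partial_m^2+3m^{-1}\partial_m-m^{-2}\Delta$ we get

$$
\Delta f=f''+(\coth\kappa+\tanh\kappa)f'=3f . \tag{5}
$$

Now go to the rest frame of any four-velocity $u$. Write $p=m(\cosh\chi,\hat p\sinh\chi)$ and expand $f$ in spherical harmonics of $\hat p$. The component of order $l$ obeys

$$
f_l''+2\coth\chi\,f_l'-\frac{l(l+1)}{\sinh^2\chi}f_l=3f_l .
$$

The regular solutions are $\cosh\chi$ for $l=0$ and $\sinh\chi$ for $l=1$. These two components are therefore linear in $p^\mu$, with coefficients fixed by the value and gradient of $w$ at $u$. With $w_\nu=\partial w/\partial p^\nu$,

$$
w(p)=p^\nu w_\nu(u)+(\text{harmonics with } l\ge2). \tag{6}
$$

This extends to $m=0$ by continuity. Its $l=0$ part is the classical mean-value property of Laplace eigenfunctions [15]. A rest-frame angular decomposition was used to compute decay spectra in Ref. [16].

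We apply Eq. (6) twice. By boost invariance, we may place the rapidity window on the emitter and integrate over all emitted momenta.

First, let $u$ be the velocity of a resonance of mass $M$. Each daughter is isotropic in that frame, so its mean weight is its mean energy times $w(u)$. The energies add up to $M$. Hence every decay conserves $W$ on average.

Second, let $u$ be the fluid velocity. The Cooper-Frye weight $p\cdot d\Sigma\,F_i(p\cdot u)$ of species $i$ contains only $l=0$ and $l=1$. We may thus replace $w(p)$ by $p^\nu w_\nu(u)$, and the momentum integral becomes the energy-momentum tensor:

$$
\boxed{\,W=\int_\Sigma d\Sigma_\mu\,T^{\mu\nu}\,w_\nu(u).\,} \tag{7}
$$

The left side is measured at midrapidity after all decays. The right side contains only hydrodynamic fields. Masses, quantum statistics and branching ratios have dropped out.

Up to normalization, no other smooth function of $m$ and $p_T$ is conserved in all isotropic decays. Decays at threshold force such a function to be additive in the mass at fixed velocity, so it has the form $m\tilde f(\kappa)$. A decay into two equal masses with $M=2m\cosh\chi$ requires the mean of $\tilde f$ over a sphere of radius $\chi$ to be $\cosh\chi$ times its central value. At order $\chi^2$ this is Eq. (5), whose solution regular at $\kappa=0$ is unique.

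### B. The temperature $T_W$ and the volume $V_W$

Let $w_{\mu\nu}$ be the Hessian of $w$ at $u$. Homogeneity gives $u^\mu w_{\mu\nu}=0$, and the wave equation makes $w_{\mu\nu}$ traceless. From $\partial_\mu T^{\mu\nu}=0$ we find

$$
\partial_\mu\bigl(T^{\mu\nu}w_\nu\bigr)=T^{\mu\nu}w_{\nu\alpha}\partial_\mu u^\alpha=P\,w_{ij}\sigma_{ij}, \tag{8}
$$

where $\sigma_{ij}$ is the symmetric traceless part of $\partial_iu^j$ in the local rest frame. Thus $W$ changes only through shear. It is conserved once the expansion becomes isotropic, whereas $E$ keeps decreasing through longitudinal work.

Without transverse flow, $W=E$. We therefore define

$$
W=\varepsilon(T_W)V_W,\qquad S=s(T_W)V_W . \tag{9}
$$

Since $d\ln(\varepsilon/s)/d\ln s=P/\varepsilon$, the same algebra as in Refs. [7,8] gives

$$
b_W=\frac{P(T_W)}{\varepsilon(T_W)}\left(1-\frac{d\ln V_W}{d\ln S}\right). \tag{10}
$$

At constant $V_W$, one has $b_W=P/\varepsilon$ and $T_W=dW/dS$. The identity of Ref. [7] thus acquires a counterpart for measured hadrons, with no assumption that $\langle p_T\rangle\propto E/S$. How nearly constant $V_W$ is at fixed geometry is a dynamical question, which we answer in Sec. IV A.

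### C. A sum rule at fixed geometry

Let $X=\ln s$. We specify the equation of state by the function $\ln T(X)$, with $c_s^2=d\ln T/dX$ and $\varepsilon=\int_0^sT\,ds$. Consider events whose initial entropy profiles differ only by a factor $e^{X_0}$.

By Eq. (7), $\Phi=\ln(W/S)$ depends only on $\ln T(X)$, $X_0$ and $X_f=\ln s(T_f)$. Define the response kernel $K(X)=\delta\Phi/\delta\ln T(X)$. The equations of motion have two symmetries.

1. Multiplying $T(X)$ by a constant rescales $T^{\mu\nu}$ and leaves $s$ and $u^\mu$ unchanged. Hence $\int K\,dX=1$.
2. Replacing $T(X)$ by $T(X-a)$, and adding $a$ to $X_0$ and $X_f$, multiplies both $W$ and $S$ by $e^a$. Hence $\partial\Phi/\partial X_0+\partial\Phi/\partial X_f=\int Kc_s^2\,dX$.

Lowering $X_f$ by $\delta$ delays freeze-out on each flow line by a proper time $\delta/\theta$, where $\theta=\partial_\mu u^\mu>0$. Equation (8) then gives $\partial\Phi/\partial X_f$. Since $b_W=\partial\Phi/\partial X_0$,

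$$
b_W=\int dX\,K\,c_s^2+\frac{P(T_f)}{W}\int_\Sigma u\cdot d\Sigma\,\frac{w_{ij}\sigma_{ij}}{\theta},\qquad \int dX\,K=1. \tag{11}
$$

No condition on an effective volume enters. The exponent is $c_s^2$ smeared with a normalized kernel, plus a term due to the shear remaining at freeze-out. This extends the scaling argument of Ref. [13] to any equation of state. The kernel need not be positive; we compute it in Sec. IV B.

## III. Model description

We write $c_s^2(T)=\lambda\,\bar c^{\,2}(T)$, where $\bar c$ is any fixed smooth positive function, and expand in $\lambda$. The speed of sound may thus change by a large factor during the evolution. Integrating $dP=s\,dT$ by parts gives

$$
\frac P\varepsilon=c_s^2\left[1-g\,c_s^2+O(\lambda^2)\right],\qquad g\equiv\frac{d\ln c_s^2}{d\ln T}. \tag{12}
$$

The fluid starts at $\tau_0\ll R_0/c_s$ without transverse flow, with a Gaussian entropy profile of width $R_0$. Fixed geometry means fixed $R_0$. The temperature profile of width $\sigma$ used in Ref. [7] has $R_0=\sigma c_s(T_0)$. Fixing $\sigma$ gives $d\ln R_0/d\ln S=O(\lambda)$, so the two choices agree at leading order.

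Across the bulk of the fireball, $\ln s$ varies by $O(1)$ and $\ln T$ by $O(\lambda)$. At leading order, $T$ and $c_s$ therefore depend only on time. The evolution has two overlapping stages.

### A. Early stage

While the transverse velocity is small, the equations of motion reduce to

$$
\partial_\tau(\tau s)+\nabla\cdot(\tau s\vec v)=0,\qquad (\partial_\tau+\vec v\cdot\nabla)\vec v=-c_s^2\nabla\ln s,
$$

with constant $c_s$. They have the well-known Gaussian solution [17]

$$
s=\frac{S\,e^{-r^2/2R^2}}{2\pi R^2\tau},\qquad v=\frac{\dot R}{R}\,r,\qquad \dot R^2=2c_s^2L,\qquad L\equiv\ln\frac R{R_0}. \tag{13}
$$

In terms of Dawson's function $D(y)=e^{-y^2}\int_0^ye^{t^2}dt$,

$$
\tau=\frac{\sqrt2R}{c_s}D(\sqrt L),\qquad h\equiv\frac{\tau\dot R}{R}=2\sqrt L\,D(\sqrt L). \tag{14}
$$

For large $L$, $h=1+1/(2L)+\dots$, so the expansion becomes isotropic.

For small momenta, $w=p^0+(p_T^2-2p_z^2)/4p^0+\dots$, so $w_{ij}={\rm diag}(\tfrac12,\tfrac12,-1)$. Equation (8) becomes $d\ln W=c_s^2\,d\ln(R/\tau)$, which means $V_W\propto\tau/R$. Initially, $\ln s(T_W)$ equals the entropy-weighted mean of $\ln s$ up to $O(\lambda)$, so that $V_W(\tau_0)=2\pi eR_0^2\tau_0$. Therefore

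$$
V_W=2\pi eR_0^3\,\frac\tau R\;\xrightarrow{\,L\gg1\,}\;\frac{2\pi eR_0^3}{\sqrt{2\xi}},\qquad \xi\equiv c_s^2L . \tag{15}
$$

The temperature at which the transverse expansion develops is $T_*$, defined by

$$
s(T_*)=\frac{S}{2\pi eR_0^3}. \tag{16}
$$

### B. Late stage

For $L\gg1$ the flow is close to $u^\mu=x^\mu/\ell$, with $\ell=(x^\mu x_\mu)^{1/2}$. We use $\zeta=\ln\ell$ as time and $x^\mu/\ell\in H^3$ as position. From now on $\nabla$ acts on $H^3$. Let $\vec v$ be the velocity relative to this Hubble flow and $\gamma$ its Lorentz factor. The exact equations for irrotational flow are

$$
\partial_\zeta n+\nabla\cdot(n\vec v)=0,\qquad \partial_\zeta(\ell T\gamma\vec v)+\ell\,\nabla(T\gamma)=0,\qquad n\equiv\ell^3s\gamma .
$$

They admit a slow solution in which $\vec v$, $\partial_\zeta\ln n$ and $\partial_\zeta\ln T$ are $O(\lambda)$, and $\partial_\zeta\vec v=O(\lambda^2)$. The second equation then gives

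$$
\vec v=-\nabla\ln T=-c_s^2\nabla\ln n .
$$

Define $d\xi=c_s^2\,d\zeta$. Since $s\propto\ell^{-3}$ at leading order, $d\ln T=-3\,d\xi$. The first equation becomes

$$
\partial_\xi n=\Delta n,\qquad T=T_*e^{-3\xi}. \tag{17}
$$

The entropy thus diffuses in velocity space, and the equation of state has been absorbed into $\xi$. This is a three-dimensional analogue of the Gaussian rapidity spreading in Landau's model [18]. Diffusion on $H^3$ has been postulated as a stochastic model of $p_T$ spectra [19]; here it follows from ideal hydrodynamics.

The two stages overlap for $\lambda\ll\xi\ll1$. There the transverse rapidity is $\kappa=r/\tau$, and Eq. (13) gives

$$
n=\frac{S}{4\pi\xi}\,e^{-\kappa^2/4\xi},\qquad v=(h-1)\kappa=\frac{c_s^2\kappa}{2\xi}.
$$

Both agree with the solution of Eq. (17) for a line source on the beam axis. Using the heat kernel of $H^3$, that solution is

$$
n=\frac{S\,e^{-\xi}}{(4\pi\xi)^{3/2}}\int_{-\infty}^{\infty}d\eta\,\frac{\chi\,e^{-\chi^2/4\xi}}{\sinh\chi},\qquad \cosh\chi=\cosh\kappa\cosh\eta . \tag{18}
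$$

It describes fully relativistic transverse flow. Freeze-out occurs at $\xi_f=\frac13\ln(T_*/T_f)$, which we hold fixed as $\lambda\to0$ unless stated otherwise.

## IV. Results

### A. Smooth equation of state

At leading order $W=T\int nf$, where the measure is $2\pi\sinh\kappa\cosh\kappa\,d\kappa$. Equations (5) and (17) give $\int nf=Se^{3\xi}$. Hence $W/S=T_*$, so that $T_W=T_*$ for every $T_f$. At fixed geometry, Eq. (16) then yields

$$
b_W=c_s^2(T_W),\qquad \frac{d\xi_f}{d\ln S}=\frac{c_s^2(T_W)}3 . \tag{19}
$$

We turn to $\langle p_T\rangle$. The part of $d\Sigma_\mu$ orthogonal to $u^\mu$ contributes at relative order $P/\varepsilon=O(\lambda)$. Dropping it, the velocity distribution of each final species is $n$ convolved with an isotropic kernel, which contains thermal motion and decays and depends only on $T_f$. Such a convolution commutes with $\Delta$. Every final spectrum therefore obeys Eq. (17) as a function of $\xi_f$.

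Using $\Delta\sinh\kappa=3\sinh\kappa+1/\sinh\kappa$ and integrating by parts, we get

$$
\frac{d\langle p_T\rangle}{d\xi_f}=3\langle p_T\rangle+\Bigl\langle\frac{m^2}{p_T}\Bigr\rangle .
$$

Together with Eq. (19), this gives

$$
\boxed{\,b_{\rm UC}=Z\,c_s^2(T_W),\qquad Z=1+\frac{\langle m^2/p_T\rangle}{3\langle p_T\rangle}.\,} \tag{20}
$$

The averages run over final hadrons, so $Z$ is measurable. The relative corrections to Eqs. (19) and (20) are of order $\lambda$, up to logarithms.

For $b_W$ we can go one order further, because the source in Eq. (8) is already small. On $H^3$ the Hessian of $w$ is $w_{ij}=\nabla_i\nabla_jf-f\delta_{ij}$. The Ricci tensor is $-2\delta_{ij}$, so

$$
\nabla_iw_{ij}=\nabla_j(\Delta f-2f-f)=0 .
$$

Inserting $\vec v=-c_s^2\nabla\ln n$ and $P=c_s^2Ts$ in Eq. (8) and integrating by parts,

$$
\frac{dW}{d\zeta}=-c_s^4T\int n\,w_{ij}\nabla_i\nabla_j\ln n=c_s^4T\int w_{ij}\frac{\nabla_in\,\nabla_jn}{n}.
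$$

Equivalently,

$$
\frac{d\ln W}{d\xi}=c_s^2(T)\,j(\xi),\qquad j(\xi)=\frac{e^{-3\xi}}{S}\int(f''-f)\,\frac{(\partial_\kappa n)^2}{n}. \tag{21}
$$

The function $j$ is fixed by Eqs. (2) and (18) and contains no parameter. From Eq. (2), $f''-f$ is the average over $\alpha$ of $\sin^2\alpha/|\cosh\kappa+e^{i\alpha}\sinh\kappa|^3$. This is positive, bounded, and equal to $1/2$ at $\kappa=0$. It follows that $j\simeq1/(2\xi)$ for small $\xi$, in agreement with Eq. (15), and that $j=O(e^{-3\xi})$ for large $\xi$.

The bulk of the isotherm spans $O(1)$ in $\zeta$, over which $\ln W$ changes only by $O(\lambda^2)$. We may therefore evaluate $W$ at $\xi=\xi_f$. Using $d\ln V_W=-d\ln W/c_s^2(T_*)$ and matching to Eq. (15),

$$
\ln\frac{V_W}{2\pi eR_0^3}=-\lim_{\xi_1\to0}\left[\frac12\ln2\xi_1+\int_{\xi_1}^{\xi_f}d\xi\,j\,\frac{c_s^2(T)}{c_s^2(T_*)}\right], \tag{22}
$$

with $T=T_*e^{-3\xi}$. We differentiate using $d\ln T_*/d\ln S=c_s^2(T_*)$ and insert the result in Eq. (10):

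$$
\boxed{\,b_W=\frac{P(T_W)}{\varepsilon(T_W)}\left\{1+\frac{c_s^2(T_f)}3\,j(\xi_f)+\int_0^{\xi_f}d\xi\,j\,c_s^2(T)\,[g(T)-g(T_*)]\right\}+o(\lambda^2).\,} \tag{23}
$$

By Eq. (12), this order distinguishes $P/\varepsilon$ from $c_s^2$. It also shows that fixing the geometry fixes $V_W$, up to $d\ln V_W/d\ln S=O(\lambda)$. Since $dW=T_WdS-P\,dV_W$, the temperature follows from data:

$$
T_W=\frac NS\,\frac{dW}{dN}\,\bigl[1+O(\lambda^2)\bigr]. \tag{24}
$$

The only theoretical input is the entropy per final hadron. No ratio $\langle p_T\rangle/T_{\rm eff}$ has to be calibrated in simulations.

Equation (23) requires $\xi_f\gg\lambda$. A system that freezes out during the early stage can be treated with the sum rule (11). Let $s_c(\tau)$ be the central entropy density, and define

$$
\rho\equiv-\frac{d\ln\tau}{d\ln s_c}=\frac1{1+2h}. \tag{25}
$$

Then $w_{ij}\sigma_{ij}/\theta=(1-3\rho)/2$. The fraction of entropy already frozen out at time $\tau$ is $s(T_f)/s_c$. The mean of $\rho$ over $\Sigma$ is therefore $\int_0^{\tau_f}R^2d\tau/(R_f^2\tau_f)$, where the subscript $f$ marks the freeze-out of the center. With Eq. (14),

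$$
b_W=\frac32c_s^2\left[1-\frac{D(\sqrt{3L_f})}{\sqrt3\,D(\sqrt{L_f})}\right]. \tag{26}
$$

This vanishes at $L_f=0$, as it must for pure Bjorken flow, and reaches $0.91\,c_s^2$ at $L_f=1$. For large $L_f$ it becomes $c_s^2[1+1/(6L_f)]$, which agrees with Eq. (23) at small $\xi_f=c_s^2L_f$.

### B. Rapidly varying equation of state

To describe structures that are narrow in $\ln s$, we compute $K$ around a constant $c_s^2$, for $1\ll L_f\ll1/\lambda$. By Eq. (11), this gives $b_W$ to first order in the variation of $c_s^2$.

Raise $\ln T$ by an infinitesimal $\delta$ for $s>s_1=e^{X_1}$. Smooth perturbations are superpositions of such steps. Above $s_1$ one has $\delta\varepsilon=T(s-s_1)\delta$ and $\delta P=Ts_1\delta$. For $\tau_0\to0$, the initial energy grows by the fraction $\delta$.

With $z=\ln(s_c/s_1)$, the volume in which $s>s_1$ is $Sz/s_c$. The longitudinal work is $dE=-d\ln\tau\int P\,dV$. Its change through the modified flow is smaller, by a factor of order $\lambda L_f$, than its change through $\delta P$. Once all the matter has cooled below $s_1$,

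$$
\delta\ln E=\delta\left[1-\int_0^\infty dz\,z\,e^{-z}\rho(X_1+z)\right], \tag{27}
$$

where $\rho$ is regarded as a function of $\ln s_c$.

To obtain $\delta\ln W$, define $R^2=\langle r^2\rangle/2$, with averages weighted by entropy. At given $R$ and $\dot R$, the solution (13) minimizes the mean squared transverse velocity, by the Cauchy-Schwarz inequality. It also minimizes $\langle X\rangle$, by the maximum-entropy property of Gaussians. Deviations from its shape therefore enter only at second order, and up to constants

$$
\ln E=\dot R^2-c_s^2\ln(R^2\tau),\qquad \ln W=\tfrac32\dot R^2-c_s^2\ln(R^2\tau).
$$

Equation (27) is thus the shift in the first integral $\dot R^2-2c_s^2\ln R$. Freeze-out fixes $R^2\tau\simeq R^3/\dot R$, so $c_s^2\,\delta\ln R=O(\delta\dot R^2/L_f)$ is negligible. Hence $\delta\ln W=\frac32\delta\ln E$.

By definition, $\delta\ln W=\delta\int_{X_1}^\infty K\,dX$. Differentiating in $X_1$,

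$$
K(X)=\frac32\int_0^\infty dz\,z\,e^{-z}\,\rho'(X+z). \tag{28}
$$

Since $\rho$ runs from $1/3$ at low density to $1$ at high density, $\int K\,dX=1$, as Eq. (11) requires.

The function $2yD(y)$ has a single maximum, equal to $1.285$ [20]. The minimum of $\rho$ is thus $0.280$ and its total variation is $0.773$. The Fourier transform of $ze^{-z}$ has modulus $1/(1+k^2)$, so

$$
|\tilde K(k)|\le\frac{1.16}{1+k^2}. \tag{29}
$$

A modulation of $c_s^2$ with wave number $k$ in $\ln s$ appears in the exponent multiplied by at most this factor.

The modification studied in Ref. [7] has width $\delta T=20$ MeV at $T_a=220$ MeV. For $c_s^2\approx1/4$, its spectrum peaks at $k=\sqrt2\,c_s^2T_a/\delta T\approx4$. Equation (29) suppresses this component by more than a factor of ten, consistent with the failure of $b_{\rm UC}$ to follow it in the simulations.

### C. Comparison with $T_{\rm eff}$ and $V_{\rm eff}$

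We return to a smooth equation of state, at leading order. Then $T_{\rm eff}=E/S=T_f\langle\cosh\kappa\rangle_n$ and $T_W=T_f\langle f\rangle_n$, with averages over Eq. (18). Equation (4) gives

$$
T_{\rm eff}\le T_W\le\frac4\pi\,T_{\rm eff}. \tag{30}
$$

As $\xi_f\to\infty$, the upper bound is approached and $Z\to1$. For a very long-lived system, therefore,

$$
b_{\rm UC}\to c_s^2(4T_{\rm eff}/\pi). \tag{31}
$$

Even in this limit, Eq. (1) evaluates the speed of sound at the wrong temperature.

From $\Delta\cosh\kappa=3\cosh\kappa-1/\cosh\kappa$ we obtain

$$
\frac{d\ln(E/S)}{d\xi_f}=3Y,\qquad Y=1-\frac{\langle1/\cosh\kappa\rangle_n}{3\langle\cosh\kappa\rangle_n},\qquad \frac23\le Y<1 . \tag{32}
$$

The difference $1-Y$ measures the longitudinal work still being done at freeze-out.

Both $\langle p_T\rangle$ and $E/S$ depend on the initial state only through $\xi_f$. Hence $d\ln\langle p_T\rangle/d\ln(E/S)=Z/Y$ along any variation of $S$ and $R_0$. Combining this with the identity of Ref. [7],

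$$
b_{\rm UC}\big|_{dV_{\rm eff}=0}=\frac ZY\,\frac{P(T_{\rm eff})}{\varepsilon(T_{\rm eff})}. \tag{33}
$$

The exponent lies above $P/\varepsilon$ by a factor that depends on $T_f$ and tends to one for late freeze-out. This is the pattern reported in Fig. 2(c) of Ref. [7].

At fixed geometry, Eqs. (19), (20) and (32) give instead

$$
\begin{aligned}
\frac{d\ln(\langle p_T\rangle/T_{\rm eff})}{d\ln S}&=Z\,c_s^2(T_W)-Y\,c_s^2(T_W),\\
c_s^2(T_{\rm eff})\,\frac{d\ln V_{\rm eff}}{d\ln S}&=c_s^2(T_{\rm eff})-Y\,c_s^2(T_W).
\end{aligned} \tag{34}
$$

The original argument for Eq. (1) assumes that both lines vanish, and in general neither does. The error in Eq. (1), however, is their difference, from which $Y$ drops out. This accounts for the cancellation observed in Refs. [4,9]. Late longitudinal work lowers $E$, but leaves $W$ unchanged once the expansion is isotropic. It thus affects $T_{\rm eff}$ and $V_{\rm eff}$ without affecting the energy measured by $W$.

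## V. Discussion

Reference [7] identified two obstacles to a thermodynamic reading of $b_{\rm UC}$: the hypersurface energy cannot be measured, and the effective volume cannot be held fixed. Equation (7) removes the first exactly, by replacing $E$ with $W$. Equations (11) and (23) replace the second by the condition of fixed initial geometry.

The solution also explains three numerical findings of that paper.

- The agreement with $c_s^2$ at fixed width has a dynamical origin. Its leading errors are the mass factor $Z$ and the shift from $T_{\rm eff}$ to $T_W$. They are small when the final hadrons are relativistic and $c_s^2$ varies slowly; conformality is not needed.
- Holding $V_{\rm eff}$ constant introduces the additional freeze-out-dependent factor $1/Y$.
- Narrow structures in $c_s^2$ are lost, at the rate given by Eq. (29).

The results have two different levels of validity. Those of Sec. II are exact under assumptions a)–c). Those of Secs. III and IV are terms of an asymptotic expansion, for which we have not proved remainder bounds. For QCD, $c_s^2\approx1/4$, so corrections of order 25% to the leading terms are possible. The expansion explains why Eq. (1) roughly holds, but it does not establish the accuracy of $0.01$ quoted from simulations [9]. We have performed no simulations.

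Equation (7) remains valid for any distribution that is isotropic in the fluid frame, which includes bulk-viscous corrections and chemical freeze-out. Shear-viscous corrections are not covered. A correlation between size and entropy multiplies the fixed-geometry exponents by the known factor $1-3\,d\ln R_0/d\ln S$ [9,10], and centrality biases [6,11] must still be corrected.

Finally, $W$ and $Z$ can be built from identified-hadron spectra per unit rapidity, extrapolated to all $p_T$ and completed for neutral particles. The leading-order relation $b_{\rm UC}=Z\,b_W$ involves only measured quantities, and the size factor cancels from it. It therefore offers a direct experimental test of the expansion.

## References

[1] A. Bazavov et al. (HotQCD), Phys. Rev. D **90**, 094503 (2014).

[2] L. Van Hove, Phys. Lett. B **118**, 138 (1982).

[3] F. G. Gardim, G. Giacalone, M. Luzum and J.-Y. Ollitrault, Nature Phys. **16**, 615 (2020); F. G. Gardim, G. Giacalone and J.-Y. Ollitrault, Phys. Lett. B **809**, 135749 (2020).

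[4] F. G. Gardim, A. V. Giannini and J.-Y. Ollitrault, Phys. Lett. B **856**, 138937 (2024).

[5] CMS Collaboration, Rep. Prog. Phys. **87**, 077801 (2024); ATLAS Collaboration, Phys. Rev. Lett. **133**, 252301 (2024); ALICE Collaboration, JHEP **11**, 076 (2025).

[6] G. Nijs and W. van der Schee, Phys. Lett. B **853**, 138636 (2024).

[7] L. Gavassino, H. Hirvonen, J.-F. Paquet, M. Singh and G. Soares Rocha, Phys. Rev. C **112**, 054903 (2025), arXiv:2503.20765.

[8] J.-A. Sun and L. Yan, arXiv:2407.05570.

[9] F. Zhou, G. Giacalone and J.-Y. Ollitrault, Phys. Rev. C **113**, 044910 (2026), arXiv:2511.04605.

[10] M. Csanád, arXiv:2612.13128.

[11] M. Alqahtani, T. Parida and J.-Y. Ollitrault, Phys. Lett. B **880**, 140730 (2026), arXiv:2603.09647.

[12] Y.-S. Mu, L. Yan and X.-G. Huang, arXiv:2609.14000; arXiv:2610.36846.

[13] G. Soares Rocha, L. Gavassino, M. Singh and J.-F. Paquet, arXiv:2405.10401.

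[14] F. Cooper and G. Frye, Phys. Rev. D **10**, 186 (1974).

[15] S. Helgason, *Groups and Geometric Analysis* (Academic Press, 1984).

[16] A. Mazeliauskas, S. Floerchinger, E. Grossi and D. Teaney, arXiv:1809.11049.

[17] F. J. Dyson, J. Math. Mech. **18**, 91 (1968); R. Carles, K. Carrapatoso and M. Hillairet, Ann. H. Lebesgue **1**, 47 (2018).

[18] L. D. Landau, Izv. Akad. Nauk SSSR, Ser. Fiz. **17**, 51 (1953).

[19] N. Suzuki and M. Biyajima, arXiv:hep-ph/0311152; arXiv:hep-ph/0404112.

[20] M. Abramowitz and I. A. Stegun, *Handbook of Mathematical Functions* (Dover, 1965), Sec. 7.1.
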